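# Identification of the target law in missing data graphs is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed acyclic graphs are a standard way to state assumptions about why data are missing. The basic question about such a graph is whether it identifies the target law, the distribution that would have been seen had nothing been missing. Several sound algorithms are known, but whether a complete one exists has remained open. We show that none does. For strictly positive observed distributions the problem is undecidable, even with no hidden variables and no restriction on the target law.

From any set of tiles we construct a graph for which identification fails on some state-space exactly when the tiles cover the plane, and fails on some finite state-space exactly when they do so periodically. It follows that the size of a smallest counterexample has no computable bound, and that some graphs identify the target law on every finite state-space but not on a countable one. The proof adapts the latent variable construction that Evans used to find the dimension of the margin of a Bayesian network.

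## 1 Introduction

When entries of a data set are missing, the distribution of interest can be estimated only under assumptions about the process that removed them. Mohan, Pearl and Tian (2013) state these assumptions with a directed acyclic graph (DAG), called an *m-graph*. For each variable $X_n$ it contains an indicator $R_n$, which we take to equal 1 when $X_n$ is recorded. The distribution of $(X,R)$ is the *full law*, and its margin over $X$ is the *target law*.

The first question to ask of an m-graph is whether the distribution of the recorded data determines the target law. It does not if there is a *self-censoring* edge $X_n\to R_n$, but the reason for failure can be less visible.

**Example 1.1.** Consider the m-graph with edges
$$X_3\to R_1\to R_2\to R_3,\qquad X_3\to R_2,\qquad R_2\leftarrow X_1\to R_3 .$$
Let $X_1,X_2$ be fair bits, independent of each other and of $(X_3,R_1)$. Let $X_3$ be binary, with
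$$P(X_3=x,R_1=1)=\tfrac14,\qquad P(X_3=0,R_1=0)=\tfrac16,\qquad P(X_3=1,R_1=0)=\tfrac13 .$$
Write $\oplus$ for addition modulo 2, and take independent noise bits with $P(\varepsilon=1)=1/4$ and $P(\varepsilon'=1)=5/6$. If $R_1=1$ let $R_2$ be a fair coin, and otherwise let $R_2=X_1\oplus X_3\oplus\varepsilon'$. In both cases put $R_3=R_2\oplus X_1\oplus\varepsilon$.

When $R_1=0$ the bit $X_1$ is missing. Then $R_2$ looks like an independent coin, while $R_3=X_3\oplus\varepsilon\oplus\varepsilon'$, so $X_3$ behaves as though it censored itself. We get $P(X_3=x,R_1=0,R_3=1)=1/9$ for both values of $x$. Exchanging the two states of $X_3$ therefore leaves the distribution of the recorded data unchanged, but moves $P(X_3=1)$ from $7/12$ to $5/12$.

The example works because, on the event $R_1=0$, the variable $X_1$ is a latent common parent of $R_2$ and $R_3$. Evans (2018) determined what latent parents can do near the uniform distribution. He takes the latent variables to be random response functions, and perturbs their distribution by *degenerate* functions, which sum to zero in each argument. Multiplying such functions along a set of vertices connected by latent parents changes one chosen interaction among the observed variables and no other. In the example, this is the interaction of $X_3$ with $R_3$.

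In an m-graph a variable is latent only for some values of the indicators, so this construction can be switched on and off. We show that such switches are enough to encode computation.

Existing work on the target law gives either sufficient conditions or necessary ones, except in special cases. Mohan and Pearl (2014) characterized identification when there are no edges between indicators. Sound procedures for general graphs were given by Shpitser, Mohan and Pearl (2015), Tian (2017), Bhattacharya et al. (2019) and, for an unrestricted target law, Guo and Nabi (2026). In the other direction, Nabi and Bhattacharya (2023) found the *criss-cross* obstruction, and a recent preprint (arXiv:2612.11242) extends both it and self-censoring to larger structures.

The closest complete result concerns the full law. Nabi, Bhattacharya and Shpitser (2020) proved that it is identified if and only if there is no self-censoring edge and no *colluder* $X_n\to R_k\leftarrow R_n$. They also showed that the algorithms then available for the target law were incomplete. Their criterion does not settle the target law, which is often identified in the presence of colluders.

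### 1.1 A Short Tutorial on Tilings

A *tile system* $\mathcal T$ is a finite non-empty set of tiles with two binary relations $\mathcal H$ and $\mathcal V$. A *tiling* assigns a tile $\tau(a,b)$ to each point of $\mathbb Z^2$ so that
$$(\tau(a,b),\tau(a+1,b))\in\mathcal H,\qquad (\tau(a,b),\tau(a,b+1))\in\mathcal V .$$
It is *periodic* if for some $n$ it has period $n$ in both coordinates. By compactness, a system that tiles the quadrant $\mathbb N^2$ also tiles $\mathbb Z^2$.

A set is $\Sigma^0_1$-*complete* if an algorithm can list its members and the halting problem reduces to it. Its complement is then $\Pi^0_1$-*complete*, and cannot be listed by any algorithm. We use the following classical facts; see also Börger, Grädel and Gurevich (1997).

**Theorem 1.2** (Berger, 1966; Gurevich and Koryakov, 1972).

(a) No algorithm halts on every tile system, accepts those with a periodic tiling, and rejects those with no tiling.

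(b) The set of tile systems with a periodic tiling is $\Sigma^0_1$-complete.

(c) Some tile system has a tiling but no periodic tiling.

### 1.2 Contribution

Our main result is as follows. Identification is defined in Section 2, with the positivity convention of Mohan and Pearl (2021).

**Theorem 1.3.** From a tile system $\mathcal T$ one can compute an m-graph $\mathcal G$, with no self-censoring edges and an unrestricted target law, such that:

(i) the target law fails to be identified on some state-space if and only if $\mathcal T$ has a tiling, in which case it fails on a countable state-space;

(ii) the target law fails to be identified on some finite state-space if and only if $\mathcal T$ has a periodic tiling.

In both cases the failure is witnessed by two strictly positive full laws.

Thus identification of the full law can be checked by looking at three vertices at a time, while identification of its margin cannot be checked at all.

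Besides the method of Evans (2018), the proof uses several older ideas. Parity constructions appear in the counterexamples of Shpitser and Pearl (2006), and Evans (2021) uses them to create dependence between non-adjacent vertices. Our device for copying a sign is a no-signalling box of the kind studied by Popescu and Rohrlich (1994). Section 3 borrows decisive coalitions from social choice (Arrow, 1951). Its encoding of a grid without an equality relation is a standard technique in logic (compare Maddux, 1980). Li (2023) used periodic tilings to prove that a different problem, the implication of conditional independences, is undecidable.

Section 2 defines the problem. Section 3 reduces tiling to a question about the signs of real functions. Section 4 constructs the graph, and Section 5 proves the main result. Section 6 gives its consequences and limits.

## 2 Missing Data Graphs

**Definition 2.1.** An *m-graph* on a finite index set $N$ is a DAG with vertices $X_n$ and $R_n$, $n\in N$, in which no edge points from an indicator $R_n$ to a variable $X_k$. Its target law is *unrestricted* if every two of the $X_n$ are adjacent.

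Other authors also allow variables that are always observed or always hidden. We need neither, and allowing them only enlarges the class of inputs.

A *state-space* $\mathfrak X$ assigns to each $X_n$ a $\sigma$-finite measure space $(\mathfrak X_n,\mu_n)$. Finite and countable sets carry counting measure, and the indicators are always binary. A *full law* for $\mathcal G$ is a distribution with a density of the form
$$p(x,r)=\prod_{n\in N}p(x_n\mid \operatorname{pa}(X_n))\;p(r_n\mid \operatorname{pa}(R_n)).$$
Its *observed law* is the distribution of $R$ together with those $X_n$ for which $R_n=1$. The observed law is *positive* if its density is positive almost everywhere, for every value of $R$.

**Definition 2.2.** The target law of $\mathcal G$ is *identified on* $\mathfrak X$ if any two full laws on $\mathfrak X$ with the same positive observed law have the same margin over $X$.

When comparing two laws $p$ and $p'$, we put a prime on quantities belonging to the second. A quantity is *common* if it is the same under both. Statements about densities hold almost everywhere.

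## 3 Sign Systems

Let $V$ be a finite set and $\mathfrak Y=\times_{v\in V}\mathfrak Y_v$ a product of non-empty sets. For $C\subseteq V$, a $C$-*fibre* is a subset of $\mathfrak Y$ obtained by fixing $y_C$. The next definition records what the signs of a function look like when it sums to zero against unknown positive weights.

**Definition 3.1.** A real function on $\mathfrak Y$ is *balanced given* $C$ if on each $C$-fibre it either vanishes identically or takes both positive and negative values.

**Definition 3.2.** A *sign system* $\Sigma$ on $V$ consists of $m\ge2$ *tests*. Test $j$ has a finite non-empty set $I_j$ of *terms*, and these sets are disjoint. Each term $i$ has three sets $C_i\subseteq A_i\subseteq D_i\subseteq V$. A term is *special* if $C_i\neq\emptyset$, and each test has at most one special term.

A *solution* on $\mathfrak Y$ is a function $s:\mathfrak Y\to\{-1,0,1\}$, not identically zero, together with real functions $f_i$ such that:

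- **(S1)** $s=\operatorname{sign}\sum_{i\in I_j}f_i$ for every test $j$;
- **(S2)** $f_i$ depends only on $y_{D_i}$, and its sign depends only on $y_{A_i}$;
- **(S3)** $f_i$ is balanced given $C_i$.

Eventually $s$ will be the sign of the difference between two target laws. To build such laws we need solutions of a particular kind.

**Definition 3.3.** A solution is *symmetric* if $\mathfrak Y$ is finite or countable, $s$ is nowhere zero, each $f_i$ takes finitely many values, and there is a coordinatewise involution $y\mapsto\bar y$ under which every $f_i$ is odd: $f_i(\bar y)=-f_i(y)$.

**Theorem 3.4.** From a tile system $\mathcal T$ one can compute a sign system $\Sigma$ with the following properties.

(i) If $\Sigma$ has a solution then $\mathcal T$ has a tiling. If $\mathfrak Y$ is finite, the tiling can be taken periodic.

(ii) If $\mathcal T$ has a tiling then $\Sigma$ has a symmetric solution. If the tiling is periodic, $\mathfrak Y$ can be taken finite.

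The rest of this section proves the theorem.

### 3.1 Clauses

There are four *position variables*, of which $1,2$ are horizontal and $3,4$ vertical. Write $\tilde u$ for the other position variable of the same kind as $u$. A *position* is a tuple $x=(y_1,y_2,y_3,y_4)$.

For each position variable $u$, introduce a predicate $\mathrm{Suc}_u$ with scope $\{u,\tilde u\}$, read as "$y_{\tilde u}$ is a successor of $y_u$". For horizontal $u$, vertical $v$ and each tile $t$, introduce a predicate $\mathrm{Tile}^{uv}_t$ with scope $\{u,v\}$. An *interpretation* makes each predicate true or false at each position, in a way that depends only on the coordinates in its scope.

A *literal* is a predicate or its negation, and a *clause* is a set of literals, read as their disjunction. For horizontal $u$ and vertical $v$, the *ordinary clauses* are
$$\begin{aligned}
&\{\mathrm{Tile}^{uv}_t:\ t\text{ a tile}\},\\
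&\{\neg\mathrm{Suc}_u,\ \neg\mathrm{Tile}^{uv}_t,\ \neg\mathrm{Tile}^{\tilde uv}_{t'}\}&&\text{for }(t,t')\notin\mathcal H,\\
&\{\neg\mathrm{Suc}_v,\ \neg\mathrm{Tile}^{uv}_t,\ \neg\mathrm{Tile}^{u\tilde v}_{t'}\}&&\text{for }(t,t')\notin\mathcal V.
\end{aligned}$$
There are also four *successor clauses* $\{\mathrm{Suc}_u\}$, $u=1,\dots,4$. No clause mentions a predicate twice.

An interpretation is *good* if every ordinary clause is true at every position, and for every $u$ and $y_u$ there is some $y_{\tilde u}$ making $\mathrm{Suc}_u$ true.

**Lemma 3.5.** A good interpretation gives a tiling, which can be taken periodic if $\mathfrak Y_1,\dots,\mathfrak Y_4$ are finite.

*Proof.* Choose a sequence $g_0,g_1,\dots$ alternating between $\mathfrak Y_1$ and $\mathfrak Y_2$, in which each element is a successor of the previous one. Choose $h_0,h_1,\dots$ similarly in $\mathfrak Y_3$ and $\mathfrak Y_4$. For each pair of a horizontal and a vertical value, fix a tile whose predicate is true there. Place the tile of $(g_a,h_b)$ at $(a,b)$. The ordinary clauses make this a tiling of $\mathbb N^2$. In the finite case both sequences can be chosen periodic. ∎

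### 3.2 Order Tests and Voting Tests

The system $\Sigma$ has one *order test* for each predicate, and two *voting tests* $\kappa^+,\kappa^-$ for each clause $\kappa$. The set $V$ consists of the position variables and the following *voters*:

- a variable $w_\ell$ for each literal $\ell$;
- a variable $z_{jj'}$ for each unordered pair of voting tests $j,j'$ that belong to different clauses.

The order test for a predicate $\rho$ has two terms, both with $C_i=\emptyset$ and $A_i=D_i$. For the first, $D_i$ is the scope of $\rho$ together with $w_\rho$ and $w_{\neg\rho}$. For the second, $D_i=V\setminus\{w_\rho,w_{\neg\rho}\}$.

The *committee* $\Omega_j$ of a voting test $j=\kappa^\pm$ consists of the $w_\ell$ with $\ell\in\kappa$ and all the variables $z_{jj'}$. Note that
$$\Omega_{\kappa^+}\cap\Omega_{\kappa^-}=\{w_\ell:\ell\in\kappa\}.\tag{1}$$
The test has one term for each $v\in\Omega_j$, with $(C_i,A_i,D_i)=(\emptyset,\{v\},V)$. If $\kappa=\{\ell\}$ is the successor clause with $\ell=\mathrm{Suc}_u$, then $\kappa^+$ also has a special term, with
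$$C_i=\{u,w_\ell\},\qquad A_i=\{u,\tilde u,w_\ell\},\qquad D_i=V .$$

Informally, a voting test says that a unanimous committee decides $s$. An order test allows only one of $w_\rho,w_{\neg\rho}$ to overrule the other, and this will determine the truth value of $\rho$.

*Proof of Theorem 3.4(i).* Take a solution. For a literal $\ell$ of a predicate $\rho$, let $f_\ell(x;\alpha,\gamma)$ be the first term of the order test for $\rho$, evaluated at position $x$ with $w_\ell$ set to $\alpha$ and $w_{\neg\ell}$ set to $\gamma$. Call $\ell$ *dominant* at $x$ if there are $\alpha,\beta$ such that
$$f_\ell(x;\alpha,\gamma)>f_\ell(x;\beta,\gamma')\qquad\text{for all }\gamma,\gamma'.$$
If $\neg\ell$ were also dominant, with witnesses $\alpha',\beta'$, we would have
$$f_\ell(x;\alpha,\beta')>f_\ell(x;\beta,\alpha')>f_\ell(x;\alpha,\beta'),$$
which is impossible. Declare $\rho$ true exactly when the literal $\rho$ is dominant. By (S2) this is an interpretation, and in it every dominant literal is true. We show that it is good.

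Fix a clause $\kappa$. In the test $\kappa^-$, the sign of each term is a function of one voter, and either vanishes identically or takes both signs. Not all of these terms vanish identically, since $s$ does not. Hence there are values $\beta_v$ such that
$$s(y)=-1\quad\text{whenever } y_v=\beta_v\text{ for all }v\in\Omega_{\kappa^-}.\tag{2}$$
Similarly, choose values $\alpha_v$, $v\in\Omega_{\kappa^+}$, at which the non-special terms of $\kappa^+$ are non-negative.

If $\kappa$ is ordinary, call every position *admissible*. If $\kappa=\{\ell\}$ with $\ell=\mathrm{Suc}_u$, call a position admissible if the special term is non-negative there when $w_\ell$ is set to $\alpha_{w_\ell}$. By (S3), every $y_u$ extends to an admissible position. At any admissible position,
$$s(y)\ge0\quad\text{whenever } y_v=\alpha_v\text{ for all }v\in\Omega_{\kappa^+}.\tag{3}$$

Suppose that no literal of $\kappa$ is dominant at an admissible position $x$. For each $\ell\in\kappa$ there are then $\gamma_\ell,\gamma'_\ell$ with
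$$f_\ell(x;\alpha_{w_\ell},\gamma_\ell)\le f_\ell(x;\beta_{w_\ell},\gamma'_\ell).\tag{4}$$
Take a point with position $x$. Give the $z$-voters of $\kappa^+$ their values $\alpha_v$ and those of $\kappa^-$ their values $\beta_v$; this is consistent by (1). Set each pair $(w_\ell,w_{\neg\ell})$, $\ell\in\kappa$, to $(\alpha_{w_\ell},\gamma_\ell)$. At this point $s\ge0$, by (3).

Now change these pairs one at a time to $(\beta_{w_\ell},\gamma'_\ell)$. In the order test for the pair being changed, the second term stays fixed and, by (4), the first does not decrease. So $s$ does not decrease. But at the final point $s=-1$ by (2), a contradiction.

Thus $\kappa$ is true at every admissible position. The interpretation is good, and Lemma 3.5 applies. ∎

*Proof of Theorem 3.4(ii).* Let $\tau$ be a tiling. Let the position variables range over $\mathbb Z$, or over $\mathbb Z_n$ if $\tau$ has period $n$, where we may assume $n\ge2$. Interpret $\mathrm{Suc}_u$ as $y_{\tilde u}=y_u+1$, and $\mathrm{Tile}^{uv}_t$ as $\tau(y_u,y_v)=t$. Voters take values $\pm1$. The involution negates all voters and fixes the position.

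Fix a position $x$. Call a voter *live* unless it is $w_\ell$ for a false literal $\ell$. Call a voting test *active* unless it is $\kappa^+$ for a successor clause that is false at $x$. Any two active committees share a live voter. This is a $z$-voter if they belong to different clauses, and the voter of a true literal otherwise.

Extend the live parts of the active committees to a maximal family $\mathcal W_x$ of pairwise intersecting non-empty sets of live voters. Such a family is closed under supersets and contains exactly one set from each complementary pair. Put $s(y)=1$ if the live voters with value $+1$ form a set in $\mathcal W_x$, and $s(y)=-1$ otherwise. Then $s$ is odd, is non-decreasing in each voter, and depends only on the position and the live voters.

For the order test of $\rho$, let the first term be $y_{w_\ell}$, where $\ell$ is the true literal of $\rho$. Let the second be the sum of the two values of $s$ obtained by setting $w_\rho,w_{\neg\rho}$ both to $+1$ and both to $-1$. If the second term is $\pm2$, it equals $2s$. If it is $0$, then $s=y_{w_\ell}$. So (S1) holds.

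For a voting test $j$, let $\sigma_i=y_v$ for the term belonging to the voter $v$. For a special term, let $\sigma_i=y_{w_\ell}$ if its literal $\ell$ is true, and $\sigma_i=-y_{w_\ell}$ if it is false. At each point, some $i\in I_j$ has $\sigma_i=s$. For an active test this holds because its committee contains a set in $\mathcal W_x$. For an inactive test it holds because two of the $\sigma_i$ are opposite. Hence (S1) holds with
$$f_i=\sigma_i\left(1+|I_j|\,\mathbf 1\{\sigma_i=s\}\right).$$

All these functions satisfy (S2), are odd, and take finitely many values. An odd function is balanced given $\emptyset$. A special term is balanced given $\{u,w_\ell\}$ because every $y_u$ has both a successor and a non-successor. ∎

## 4 Gated Graphs

Fix a sign system $\Sigma$, and write $I=\bigcup_jI_j$. We construct an m-graph $\mathcal G(\Sigma)$ in two parts. A *core* carries out the tests. A collection of *chains* controls which features of the core can be recovered from the observed law.

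The index set contains $V$, and we write $Y_v=X_v$ for $v\in V$ and $Y=Y_V$. All the variables $X_n$ are joined by a complete DAG, so it remains to give the parents of the indicators.

### 4.1 The Core

The core has index set $K=E\,\dot\cup\,B\,\dot\cup\,I\,\dot\cup\,L$, where
$$E=\{e_1,\dots,e_m\},\qquad B=\{b_1,\dots,b_m\},\qquad L=\{i^*:i\in I\}\cup\{o\}.$$
Elements of $L$ are called *leaves*. The parents of $R_k$ are the indicators indexed by a set $\Gamma_k$, together with some variables:

| $k$ | $\Gamma_k$ | variable parents |
|---|---|---|
| $e_j$ | $\{e_1,\dots,e_{j-1}\}$ | $Y$ |
| $b_j$ | $\{e_j\}$ | $Y,\ X_E$ |
| $i\in I_j$ | $E\cup\{b_j\}$ | $Y_{D_i}$ |
| $i^*$, for $i\in I_j$ | $E\cup\{b_j,i\}$ | $Y_{A_i}$ |
| $o$ | $E\cup B$ | $Y$ |

The *pattern* is the random set $\mathcal Z=\{k\in K:R_k=0\}$. We write $p(y,Z)$ for the joint density of $Y=y$ and $\mathcal Z=Z$, and similarly with other variables.

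The *context* of $k$ in $Z$ is $Z\cap\Gamma_k$. Let $\theta_k(c)$ be the probability that $R_k=1$ in context $c$, as a function of the variable parents, and let $\omega_k=(1-\theta_k)/\theta_k$.

**Definition 4.1.** For $k=i$ or $k=i^*$, the only *free* context is $\Gamma_k$ itself. A context of $o$ is free if it contains $E$ and at least two elements of $B$. All other contexts of elements of $I\cup L$ are *pinned*.

A subset of a pinned context is pinned. Put $Z_i=\Gamma_{i^*}\cup\{i^*\}$.

### 4.2 Chains

**Definition 4.2.** The *windows* of $v\in V$ are the following subsets of $K$:

- **(W1)** $c\cup\{l\}$, for each leaf $l$ and each pinned context $c$ of $l$;
- **(W2)** $Z_i$, for each term $i$ with $v\in C_i$;
- **(W3)** $K\setminus L$.

List them as $F_{v,1},\dots,F_{v,r}$, where $r=r(v)$ and $K\setminus L$ comes last. Let $V(Z)$ be the set of $v$ having a window that contains $Z$.

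The chain of $v$ has indices $(v,0),\dots,(v,r)$. Its last index is $v$ itself, so that $R_{v,r}=R_v$ is the indicator of $Y_v$. The parents are
$$\operatorname{pa}(R_{v,0})=\{R_K,X_K,Y\},\qquad \operatorname{pa}(R_{v,n})=\{R_{v,n-1},X_{K\setminus F_{v,n}}\}\quad(1\le n\le r).$$
This completes $\mathcal G(\Sigma)$. It is acyclic, has no self-censoring edge, and is computable from $\Sigma$.

If $\mathcal Z\subseteq F_{v,n}$, then all parents of $R_{v,n}$ are observed, and the chain can be cut there by inverse probability weighting. If $\mathcal Z$ lies in no window, every link shares a missing parent with $R_{v,0}$. The chain then behaves like the one in Example 1.1. The next two results make these statements precise.

### 4.3 What the Chains Reveal

If the observed law is positive, then $p(x_{K\setminus Z},y,Z)>0$ for every $Z$. In particular $0<\theta_k(c)<1$ for all $k\in K\setminus B$ and all $c$, and also for $k\in B$ with $c=\emptyset$. This justifies the divisions by core quantities below.

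**Lemma 4.3.** Let $p,p'$ be full laws for $\mathcal G(\Sigma)$ with the same positive observed law.

(i) If $Z\subseteq K\setminus L$, then $p(x_{K\setminus Z},y,Z)$ is common.

(ii) If $c$ is a pinned context of a leaf $l$, then $\theta_l(c)$ is common.

(iii) For a term $i$, let $\phi_i=\omega'_{i^*}(\Gamma_{i^*})-\omega_{i^*}(\Gamma_{i^*})$. There is a positive function $\lambda(y)$ such that $\int\lambda\,\phi_i\,d\mu_{V\setminus C_i}=0$ for almost every $y_{C_i}$.

*Proof.* For $n\ge1$, let $\theta_{v,n}$ be the probability that $R_{v,n}=1$ given its parents. No core indicator is a descendant of a chain. So $\theta_{v,n}$ equals the probability that $R_{v,n}=1$ given $R_{v,n-1}$, $X_K$ and $R_K=1$. It is therefore positive and common. Define
$$W_{v,n}=\frac{\mathbf 1\{R_{v,n}=\dots=R_{v,r}=1\}}{\theta_{v,n}(R_{v,n-1},X_{K\setminus F_{v,n}})},\qquad h_{v,n}(X_K)=\prod_{n'>n}\theta_{v,n'}(1,X_{K\setminus F_{v,n'}}).$$
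Then $\mathbb E[W_{v,n}\mid X,R_K]=h_{v,n}$. This function is positive and common, and $h_{v,r}=1$.

Let $J\subseteq V$, and suppose $Z\subseteq F_{v,n(v)}$ for each $v\in J$. For any bounded measurable $g$, the random variable
$$\mathbf 1\{\mathcal Z=Z\}\,g(X_{K\setminus Z},Y_J)\prod_{v\in J}W_{v,n(v)}$$
is a function of the observed data, since $W_{v,n}\ne0$ implies $R_v=1$. The chains are independent given $(X,R_K)$. Hence
$$\mathbb E\Big[\mathbf 1\{\mathcal Z=Z\}\,g(X_{K\setminus Z},Y_J)\prod_{v\in J}h_{v,n(v)}(X_K)\Big]\quad\text{is common.}\tag{5}$$
Taking $J=V$ and the last window of every chain gives (i).

For (ii) put $J=V$. For (iii) put $l=i^*$, $c=\Gamma_{i^*}$ and $J=C_i$. In both cases $c\cup\{l\}$ is a window of every $v\in J$. Use these windows, and let $h$ be the resulting product in (5).

First apply (5) to the pattern $c$ and to all of $V$, using the last window for each $v\notin J$. This shows that the positive function
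$$\lambda(y)=\int h(x_K)\,p(x_K,y,c)\,d\mu_K$$
is common. A leaf has no children in the core, so $p(x_K,y,c\cup\{l\})=p(x_K,y,c)\,\omega_l(c)$. Applying (5) to $c\cup\{l\}$ and $J$ now shows that $\int\lambda\,\omega_l(c)\,d\mu_{V\setminus J}$ is common. This gives both (ii) and (iii). ∎

### 4.4 What the Chains Conceal

A *core law* is a strictly positive distribution of $(Y,X_K,R_K)$, with $Y$ finite or countable and $X_K$ finite, in which the indicators have the parents listed in Section 4.1.

**Proposition 4.4.** Let $Q,Q'$ be core laws on the same space such that, for every $Z\subseteq K$:

(a) given $\mathcal Z=Z$, the vector $X_{K\setminus Z}$ is independent of $Y$ and has a common distribution;

(b) the ratio $Q'(y,Z)/Q(y,Z)$ takes finitely many values;

(c) $Q(y_{V(Z)},Z)=Q'(y_{V(Z)},Z)$.

Then $\mathcal G(\Sigma)$ has two strictly positive full laws with the same observed law, whose margins over $Y$ are those of $Q$ and $Q'$. All variables outside $Y$ are finite.

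*Proof.* We first decide how the variables in $H=H(Z)=V\setminus V(Z)$ should censor themselves. Suppose $H\neq\emptyset$, and note that then $Z\ne\emptyset$. For each non-zero $r_H\in\{0,1\}^H$ put
$$\Psi_Z(r_H\mid y)=\delta\,\frac{Q(y,Z)+Q'(y,Z)}{Q(y,Z)},\qquad \Psi'_Z(r_H\mid y)=\delta\,\frac{Q(y,Z)+Q'(y,Z)}{Q'(y,Z)},$$
and give the remaining mass to $r_H=0$. By (b), for small $\delta>0$ these are strictly positive distributions, and only finitely many distinct ones occur.

The difference $Q\Psi_Z-Q'\Psi'_Z$ vanishes when $r_H\neq0$. When $r_H=0$ it equals $Q(y,Z)-Q'(y,Z)$, whose sum over $y_H$ vanishes by (c). So if $R_H$ is drawn from $\Psi_Z$ under the first law and from $\Psi'_Z$ under the second, then on the event $\mathcal Z=Z$ the vector
$$O=\big(R_H,\ (Y_v:\ v\notin H\text{ or }R_v=1)\big)$$
has a common distribution.

We now produce this behaviour with the chains. Take independent noise bits $\varepsilon_{v,n}$, each equal to 1 with a small probability $\eta>0$, and put $\varepsilon_v=\bigoplus_{n=0}^r\varepsilon_{v,n}$. By Lemma A.1 there are random functions $\Phi_Z,\Phi'_Z$, each with finitely many possible values, such that
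$$\Phi_Z(y)\oplus\varepsilon_H\sim\Psi_Z(\cdot\mid y),\qquad \Phi'_Z(y)\oplus\varepsilon_H\sim\Psi'_Z(\cdot\mid y).$$

Enlarge the core variables by the following components. They are independent of each other and of the core law, and the core indicators ignore them.

- For each $Z$ with $H\ne\emptyset$, choose one $k\in Z$ and append $(\Phi_Z,\Phi'_Z)$ to $X_k$.
- For each $v$, each $n\ge1$ and each $k\in K\setminus F_{v,n}$, append a fair bit $\xi_{v,n,k}$ to $X_k$.

Let the unused variables $X_{v,n}$, $n<r$, be independent fair bits. Write $\xi_{v,n}=\bigoplus_k\xi_{v,n,k}$, and set
$$R_{v,n}=R_{v,n-1}\oplus\xi_{v,n}\oplus\varepsilon_{v,n}\qquad(n\ge1).$$
On the event $\mathcal Z=Z$, let $R_{v,0}$ be a fair coin if $v\notin H$. If $v\in H$, let
$$R_{v,0}=\Phi_Z(Y)_v\oplus\xi_{v,1}\oplus\dots\oplus\xi_{v,r}\oplus\varepsilon_{v,0}.$$
The second law is defined from $Q'$ in the same way, using $\Phi'_Z$. Both are strictly positive full laws for $\mathcal G(\Sigma)$.

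Condition on $\mathcal Z=Z$, an event of common probability by (c). For $v\in H$ the bits $\xi_{v,n}$ cancel at the end of the chain, so $R_H=\Phi_Z(Y)\oplus\varepsilon_H$ has the required distribution.

Let $O^*$ consist of the enlarged vector $X_{K\setminus Z}$, the unused variables, and all chain indicators other than $R_H$. We claim that $O^*$ is independent of $(Y,R_H)$ and has a common distribution.

For the variables in $O^*$ this follows from (a), because $\Phi_Z,\Phi'_Z$ are stored in a missing variable. It remains true when we add the chains of $v\notin H$, since these involve only their own coins, noise and bits $\xi$.

For $v\in H$, the pattern $Z$ lies in no window of $v$, so each $\xi_{v,n}$ has a summand stored in a missing variable. These $\xi_{v,n}$ are therefore independent fair bits, even given $Y$, the random functions, the noise and the parts of $O^*$ already considered. For $n<r$,
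$$R_{v,n}=\Phi_Z(Y)_v\oplus\bigoplus_{n'>n}\xi_{v,n'}\oplus\bigoplus_{n'\le n}\varepsilon_{v,n'} .$$
This is an invertible triangular transformation of $(\xi_{v,1},\dots,\xi_{v,r})$. So these indicators are also independent fair bits under the same conditioning. The same holds for the second law, which proves the claim.

Given $Z$, the observed data are a function of $(O,O^*)$. Hence the observed laws agree. ∎

## 5 Main Results

We now show that failures of identification in $\mathcal G(\Sigma)$ correspond to solutions of $\Sigma$.

For $T\subseteq E$ and $S\subseteq B$, let $a(y,T)$ be the joint density of $Y=y$ and $\mathcal Z\cap E=T$. Let $q(S\mid T,y)$ be the conditional probability that $\mathcal Z\cap B=S$. The indicators in $I\cup L$ have no variable parents outside $Y$, so
$$p(y,Z)=a(y,Z\cap E)\;q(Z\cap B\mid Z\cap E,y)\prod_{k\in(I\cup L)\setminus Z}\theta_k\prod_{k\in(I\cup L)\cap Z}(1-\theta_k),\tag{6}$$
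where each $\theta_k$ is evaluated in the context $Z\cap\Gamma_k$.

### 5.1 From Counterexamples to Solutions

**Proposition 5.1.** If the target law of $\mathcal G(\Sigma)$ is not identified on some state-space, then $\Sigma$ has a solution. If the state-space is finite, there is a solution on a finite set.

*Proof.* Let $p,p'$ have the same positive observed law and different target laws. Define
$$s(y)=\operatorname{sign}\big(p'(y)-p(y)\big),\qquad f_i=\log\frac{\theta_i(\Gamma_i)}{\theta'_i(\Gamma_i)} .$$
By Lemma 4.3(i), the expression (6) is common whenever $Z$ contains no leaf. We apply this to several patterns.

*The terms.* For a context $c$ of a term $i$, the ratio
$$\frac{p(y,c\cup\{i\})}{p(y,c)}=\omega_i(c)\,\frac{\theta_{i^*}(c\cup\{i\})}{\theta_{i^*}(c)}$$
is common. The denominator $\theta_{i^*}(c)$ is common by Lemma 4.3(ii). If $c$ is pinned for $i$, then $c\cup\{i\}$ is pinned for $i^*$, and so $\omega_i(c)$ is common. Thus $\theta_k$ is common in every pinned context, for all $k\in I\cup L$.

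In the free contexts we obtain
$$\frac{\omega'_i}{\omega_i}=\frac{1+\omega'_{i^*}}{1+\omega_{i^*}},\qquad f_i=\log\frac{1+\omega'_i}{1+\omega_i}.$$
Hence, with $\phi_i$ as in Lemma 4.3(iii),
$$\operatorname{sign}f_i=\operatorname{sign}\phi_i .\tag{7}$$
Here $f_i$ depends only on $y_{D_i}$, and $\phi_i$ only on $y_{A_i}$.

*Copying the sign.* Let $Z\subseteq E\cup B$. If $E\not\subseteq Z$, or if $Z=E$, then all contexts in (6) are pinned, so the product $aq$ is common. Summing over $Z\cap B$ shows that $a(y,T)$ is common for $T\ne E$. Hence so is $q(\cdot\mid T,y)$. Since $p(y)=\sum_Ta(y,T)$,
$$\operatorname{sign}\big(a'(y,E)-a(y,E)\big)=s(y).\tag{8}$$
Put $d(S)=q'(S\mid E,y)-q(S\mid E,y)$. The pattern $Z=E$ and (8) give $\operatorname{sign}d(\emptyset)=-s$.

The vector $R_E$ is independent of $X_E$ given $Y$, so $q$ has the form
$$\int p(x_E\mid y)\prod_{j=1}^m p(r_{b_j}\mid r_{e_j},x_E,y)\,d\mu_E .$$
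After summing over $r_{b_j}$, this no longer depends on $r_{e_j}$. The sum at $T=E$ therefore equals the sum at $T=E\setminus\{e_j\}$, which is common. In particular $d(\emptyset)+d(\{b_j\})=0$, so
$$\operatorname{sign}d(\{b_j\})=s\qquad\text{for every }j.\tag{9}$$

*The tests.* In the pattern $E\cup\{b_j\}$, the only free contexts are those of the terms $i\in I_j$. Since (6) is common,
$$\sum_{i\in I_j}f_i=\log\frac{a'(y,E)}{a(y,E)}+\log\frac{q'(\{b_j\}\mid E,y)}{q(\{b_j\}\mid E,y)} .$$
By (8) and (9), both summands on the right have sign $s$. This is (S1).

*The sign is not identically zero.* By Lemma 4.3(i), the ratio $p(x_E,y,\{b_j\})/p(x_E,y,\emptyset)$ is common. It equals $\omega_{b_j}(\emptyset)$ times factors in pinned contexts, so $\theta_{b_j}(\emptyset)$ is common. Also common is
$$p(x_K,y,\emptyset)=p(x_K,y)\prod_{k\in K}\theta_k(\emptyset).$$
The factors with $k\notin B$ depend only on $y$, so $p(x_K\mid y)$ is common.

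The remaining variables $X_{v,n}$, $n<r$, are not parents of any indicator. Their distribution given $(X_K,Y)$ is therefore the same as among complete cases, and is common. So the target laws can differ only through $p(y)$, and $s\neq0$ on a set of positive measure.

On a finite state-space all these statements hold at every point. Then (7) gives (S2), and (7) with Lemma 4.3(iii) gives (S3), so we have a solution. On a general state-space they hold almost everywhere, and Lemma A.2 produces a solution on a countable set. ∎

### 5.2 From Solutions to Counterexamples

**Proposition 5.2.** If $\Sigma$ has a symmetric solution on $\mathfrak Y$, then $\mathcal G(\Sigma)$ has two strictly positive full laws with the same observed law and different target laws. The vector $Y$ takes values in $\mathfrak Y$, and all other variables are finite.

*Proof.* We construct core laws $Q,Q'$ satisfying the conditions of Proposition 4.4. Each factor in (6) for $Q'$ will be the corresponding factor for $Q$ evaluated at $\bar y$. Thus
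$$Q'(y,Z)=Q(\bar y,Z),\tag{10}$$
and every even factor is common.

Write $g_j=\sum_{i\in I_j}f_i$. Choose constants $\gamma$ and $M$ with $0<\gamma<|g_j|$ and $M>|f_i|$ everywhere, for all $j$ and $i$. Put $\zeta_i=M\operatorname{sign}f_i$.

*The indicators $R_E$.* Take a positive, even, summable function $\pi$ on $\mathfrak Y$, and set
$$a(y,T)=\pi(y)\quad(T\ne E),\qquad a(y,E)=\pi(y)\,e^{-\gamma s(y)/2},$$
scaling $\pi$ so that the total mass is 1. The graph is complete on $(Y,R_E)$, so it permits this distribution. We have $a'(y,E)/a(y,E)=e^{\gamma s}$. In particular $Q'(y)\ne Q(y)$.

*The indicators $R_B$.* For $S\subseteq B$ define
$$\beta(S\mid y)=\beta_S(y)+\delta\,s(y)(-1)^{|S|},$$
where
$$\beta_\emptyset=\delta\coth\frac\gamma2,\qquad \beta_{\{b_j\}}=\delta\coth\frac{|g_j|-\gamma}2 ,$$
and the $\beta_S$ with $|S|\ge2$ are equal to each other and make the total 1. For small $\delta>0$ this is a strictly positive distribution for the set of zeros of $R_B$. Only finitely many distinct distributions occur as $y$ varies. With $\beta'(S\mid y)=\beta(S\mid\bar y)$,
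$$\frac{\beta'(\emptyset\mid y)}{\beta(\emptyset\mid y)}=e^{-\gamma s},\qquad \frac{\beta'(\{b_j\}\mid y)}{\beta(\{b_j\}\mid y)}=e^{g_j-\gamma s}.\tag{11}$$
The perturbation $(-1)^{|S|}$ is degenerate, so every proper margin of $\beta$ is even in $y$.

Take independent noise bits $\varepsilon_1,\dots,\varepsilon_m$, each equal to 1 with a small positive probability. By Lemma A.1 there are random functions $\Phi,\Phi'$ such that $\Phi(y)\oplus\varepsilon$ and $\Phi'(y)\oplus\varepsilon$ have distributions $\beta(\cdot\mid y)$ and $\beta'(\cdot\mid y)$.

Identify the finite support of $U=(\Phi,\Phi')$ with a cyclic group. Given $U$, let $(X_{e_1},\dots,X_{e_m})$ be uniform among the tuples of group elements with sum $U$. This distribution is strictly positive, and any proper subvector is independent of $U$. Take $X_E$ independent of $(Y,R_E)$, and let the other $X_k$, $k\in K$, be independent fair bits.

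If $R_{e_j}=1$, let $R_{b_j}$ be a fair coin. If $R_{e_j}=0$, let $R_{b_j}=\Phi(Y)_j\oplus\varepsilon_j$, with $\Phi'$ in place of $\Phi$ under $Q'$. Then $q(\cdot\mid E,y)=\beta(\cdot\mid y)$, and $q(\cdot\mid T,y)$ is even and common for $T\ne E$.

Condition (a) of Proposition 4.4 follows. If $Z\cap E=\emptyset$, no core indicator makes use of $X_K$. Otherwise they use $X_K$ only through $U$, which is independent of $X_{K\setminus Z}$.

*The terms and their leaves.* In pinned contexts let $\theta_i=\theta_{i^*}=1/2$. In the free contexts let
$$\omega_i=\frac{e^{f_i}-1}{e^{\zeta_i}-e^{f_i}},\qquad \theta_{i^*}=\frac1{1+e^{-\zeta_i}},$$
with $\omega_i=1$ where $f_i=0$. Then $\omega_i>0$, and by (S2) both functions depend only on the permitted parents. Replacing $(f_i,\zeta_i)$ by $(-f_i,-\zeta_i)$ gives $\omega'_i=e^{\zeta_i}\omega_i$ and $1+\omega'_i=e^{f_i}(1+\omega_i)$. Hence
$$\frac{\theta'_i}{\theta_i}=e^{-f_i},\qquad \frac{(1-\theta'_i)\,\theta'_{i^*}}{(1-\theta_i)\,\theta_{i^*}}=e^{-f_i},\qquad \frac{\omega'_{i^*}}{\omega_{i^*}}=e^{2\zeta_i}.\tag{12}$$

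*The leaf $o$.* Define the odd functions
$$\psi_S=\gamma s+\log\frac{\beta'(S\mid y)}{\beta(S\mid y)}-\sum_{j:\,b_j\in S}g_j .$$
By (11), $\psi_S=0$ when $|S|\le1$. In a free context $E\cup S$ let $\theta_o=1/(1+e^{-\psi_S})$, so that $\theta'_o/\theta_o=e^{-\psi_S}$. In each pinned context $\theta_o$ will be an even function, chosen below.

Whatever that choice, condition (b) holds, since for each factor in (6) the ratio of its two versions takes finitely many values. We also claim that
$$Q'(y,Z)=Q(y,Z)\quad\text{if no leaf in }Z\text{ has a free context.}\tag{13}$$
If $E\not\subseteq Z$, every factor in (6) is even. Otherwise let $S=Z\cap B$. For $b_j\in S$ and $i\in I_j$, the factors for $i$ and $i^*$ together contribute $e^{-f_i}$ to $Q'/Q$, by (12), whether or not $i\in Z$. All other terms and their leaves contribute 1. Together with $a$ and $q$ this gives $e^{\psi_S}$. That equals 1 if $|S|\le1$. If $|S|\ge2$ then $o\notin Z$, and the factor $\theta'_o/\theta_o$ cancels it. This proves (13).

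It remains to choose $\theta_o$ in its pinned contexts. Suppose test $j$ has a special term $i$. Then
$$Q'(y,Z_i)-Q(y,Z_i)=\theta_o(E\cup\{b_j\})\,\Delta(y),$$
where $\Delta$ is summable, is odd, and does not involve $\theta_o$. By (13) for the pattern $\Gamma_{i^*}$ and the last identity in (12), $\Delta$ has the sign of $f_i$. It is therefore balanced given $C_i$.

Let $\Delta^+$ and $\Delta^-$ be the sums of $\max(\Delta,0)$ and $\max(-\Delta,0)$ over the $C_i$-fibre through $y$. Set
$$\theta_o(E\cup\{b_j\})=\begin{cases}\Delta^-/(\Delta^++\Delta^-)&\text{if }\Delta(y)>0,\\ \Delta^+/(\Delta^++\Delta^-)&\text{if }\Delta(y)<0,\\ 1/2&\text{if }\Delta(y)=0.\end{cases}$$
This lies in $(0,1)$ because $\Delta$ is balanced. It is even because the involution negates $\Delta$ and exchanges $\Delta^+$ with $\Delta^-$. It makes $\theta_o\Delta$ sum to zero on each fibre, so
$$Q'(y_{C_i},Z_i)=Q(y_{C_i},Z_i).\tag{14}$$
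Each test has at most one special term, so these choices do not conflict. In all other pinned contexts let $\theta_o=1/2$.

Finally we check condition (c). If no leaf in $Z$ has a free context, it follows from (13). If $V(Z)=\emptyset$, it follows by summing (10) over $y$. In the remaining case $Z$ lies in a window and contains a leaf with a free context. That window cannot be of type (W1) or (W3). So $Z=Z_i$ for a special term $i$, we have $V(Z)=C_i$, and (14) applies.

Proposition 4.4 now gives the two full laws. ∎

*Proof of Theorem 1.3.* Compute $\Sigma$ from $\mathcal T$ by Theorem 3.4, and let $\mathcal G=\mathcal G(\Sigma)$. If identification fails, Proposition 5.1 and Theorem 3.4(i) give a tiling, which is periodic if the state-space is finite. Conversely, given a tiling, Theorem 3.4(ii) and Proposition 5.2 give a strictly positive counterexample on a countable state-space. This state-space can be taken finite if the tiling is periodic. ∎

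## 6 Consequences for Identification

**Corollary 6.1.** Fix any class of state-spaces that contains the finite ones. It is undecidable whether the target law of a given m-graph is identified on every state-space in the class. Identification is also undecidable for real-valued variables with Lebesgue densities.

*Proof.* An algorithm for the first problem would distinguish tile systems with a periodic tiling from those with no tiling, contrary to Theorem 1.2(a).

For the second, partition the real line into intervals, one for each state of a variable in a finite counterexample. Spread each state over its interval with a fixed positive density. This gives a real-valued counterexample, so the same argument applies. ∎

The proof is unchanged if Definition 2.2 additionally requires the full law to be strictly positive, or $p(r\mid x)$ to be bounded away from zero. Our finite counterexamples satisfy both conditions.

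One might still hope for a complete collection of derivation rules, with no bound on the length of a derivation. For finite variables this is also impossible.

**Corollary 6.2.** The set of m-graphs whose target law is identified on every finite state-space is $\Pi^0_1$-complete. In particular, no proof system with mechanically checkable proofs is sound and complete for it. Moreover, no computable function of the graph bounds the number of states in a smallest finite counterexample.

*Proof.* On a fixed finite state-space, failure of identification is an existential sentence about real polynomials, and so is decidable (Tarski, 1951). Trying all finite state-spaces in turn lists the graphs that have a finite counterexample. Theorems 1.2(b) and 1.3(ii) then give completeness.

A sound and complete proof system would list the identified graphs. A computable bound on the number of states would decide the problem. Both are impossible for a $\Pi^0_1$-complete set. ∎

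**Corollary 6.3.** There is an m-graph whose target law is identified on every finite state-space, but not on some countable state-space.

*Proof.* Apply Theorem 1.3 to the tile system in Theorem 1.2(c). ∎

The usual way to prove that a law is not identified is to exhibit a counterexample with binary or other small discrete variables. Corollaries 6.2 and 6.3 show that this method cannot always succeed for the target law.

### 6.1 Scope

The graphs we construct are very large, and our results do not exclude complete criteria for restricted families of graphs. They also concern identification at every law in the model, and say nothing about identification at generic laws.

Positivity of the observed law is used in Proposition 5.1 to make the tests hold on a whole product space. Some authors, including Guo and Nabi (2026), state only that the probabilities of being observed are bounded away from zero. This allows patterns or values of $X$ with probability zero. Such zeros can change whether a law is identified (Tikka and Karvanen, 2024), and we do not settle that version of the problem.

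## Appendix A Technical Proofs

### A.1 Response Functions with Noise

**Lemma A.1.** Let $J$ be finite. Let $\Psi(\cdot\mid y)$, $y\in\mathfrak Y$, be strictly positive distributions on $\{0,1\}^J$, of which only finitely many are distinct. Let $\varepsilon=(\varepsilon_j)_{j\in J}$ be independent bits. If the probabilities $P(\varepsilon_j=1)$ are small enough, there is a random function $\Phi:\mathfrak Y\to\{0,1\}^J$, independent of $\varepsilon$ and with finitely many possible values, such that $\Phi(y)\oplus\varepsilon\sim\Psi(\cdot\mid y)$ for all $y$.

*Proof.* Adding $\varepsilon$ acts on distributions by a linear map that preserves total mass and tends to the identity as the noise vanishes. For small noise this map is invertible, and the preimage of each of the finitely many given distributions is a strictly positive distribution.

Partition $\mathfrak Y$ according to the value of $\Psi(\cdot\mid y)$. Let $\Phi$ be constant on each part, with its value there drawn independently from the corresponding preimage. ∎

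### A.2 Removing Null Sets

**Lemma A.2.** Let $s$, $f_i(y_{D_i})$ and $\phi_i(y_{A_i})$ be measurable functions on a product of $\sigma$-finite measure spaces, with $s\ne0$ on a set of positive measure. Suppose that (S1) and (7) hold almost everywhere, and that each $\phi_i$ has the property in Lemma 4.3(iii). Then $\Sigma$ has a solution on $\mathbb N^V$.

*Proof.* For each $v$, choose a probability measure with the same null sets as $\mu_v$, and draw points $y_v^{(n)}$, $n\in\mathbb N$, from it. Take all draws independent. Pull the functions back to $\mathbb N^V$ by the map $(n_v)_v\mapsto(y_v^{(n_v)})_v$.

Almost surely none of these countably many grid points lies in the exceptional null set. So (S1), (7) and hence (S2) hold throughout the grid. The diagonal points are independent and identically distributed, so almost surely $s\neq0$ at one of them.

For (S3), fix a term $i$ and a $C_i$-fibre of the grid, and condition on the corresponding value of $y_{C_i}$. Almost surely the integral in Lemma 4.3(iii) vanishes at that value. Then $\phi_i(y_{C_i},\cdot)$ is either zero almost everywhere, or takes each sign on a set of positive measure.

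In the first case it almost surely vanishes on the whole fibre. In the second, the points $(y_v^{(n)})_{v\notin C_i}$, $n\in\mathbb N$, almost surely meet both sets. There are countably many fibres, so almost surely every $\phi_i$ is balanced given $C_i$ on the grid. By (7), so is every $f_i$. ∎
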